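\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bdot}{\bm\cdot}

\begin{document}

\title{\bf A Short Proof of the Gao--Li--Peng Bound\\
for the Small Davenport Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite noncyclic group and let $p$ be the least prime factor of
$|G|$. Gao, Li and Peng showed that the small Davenport constant of $G$
satisfies $\mathsf d(G)\le \frac{|G|}{p}+9p^2-10p$. We give a short,
self-contained proof by counting cosets. It yields the stronger inequality
$\mathsf d(G)\le \frac{|G|}{p}+3p-5$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite multiplicative group. A \emph{sequence} over $G$ is a finite
multiset of elements of $G$. It is \emph{one-product free} if no nonempty
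selection of its terms, multiplied in any order, gives the identity. The
\emph{small Davenport constant} $\mathsf d(G)$ is the greatest length of such a
sequence.

Suppose that $G$ is noncyclic, and let $p$ be the least prime factor of $|G|$.
Olson and White \cite{OW} proved that $\mathsf d(G)\le |G|/2$, and Grynkiewicz's
bound for the large Davenport constant \cite{Gryn} gives
$\mathsf d(G)+1\le 2|G|/p$. Gao, Li and Peng \cite[Theorem 1.1]{GLP} obtained the
correct main term:
\begin{equation}\label{eq:GLP}
\mathsf d(G)\le \frac{|G|}{p}+9p^2-10p .
\end{equation}
The purpose of this note is to give a simple proof of \eqref{eq:GLP}. Since
$3p-5<9p^2-10p$ for every prime $p$, it is contained in the following result.

\begin{thm}\label{main}
If $G$ is a noncyclic group of finite order $n$ and $p$ is the least prime factor
of $n$, then $\mathsf d(G)\le \frac np+3p-5$.
\end{thm}

When $G$ has a cyclic subgroup $\langle h\rangle$ of index $p$, taking
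$\frac np-1$ copies of $h$ and $p-1$ copies of an element outside
$\langle h\rangle$ shows that $\mathsf d(G)\ge \frac np+p-2$. It was conjectured
in \cite{GLP} that $\frac np+p-2$ is an upper bound for all noncyclic groups, and
this was proved by Qu, Li and Teeuwsen \cite{QLT}; see the introduction of
\cite{Qu} for an account. We do not recover that sharp constant. What is new
here is the proof, not the inequality.

The proof in \cite{GLP} rests on two addition theorems: Olson's quadratic lower
bound for the number of products of a one-product free set \cite{Olson}, and
Kemperman's inequality for product sets \cite{Kemp}. It cuts the sequence into
blocks of two kinds and treats the leftover terms by a case analysis. We need
neither theorem, no block decomposition, and no group theory beyond Lagrange's
theorem and the orbit-stabilizer formula. Instead we delete terms one at a time.
If deleting a suitable term $g$ destroys fewer than $p$ products, then the
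remaining products miss a whole coset of $\langle g\rangle$. From that point on,
each deletion can be chosen to empty one more coset, and all but at most $p-2$
of these cosets were full.

Some ingredients come from earlier work. Lemma \ref{length} is folklore.
Lemmas \ref{cosets} and \ref{base} are versions of Lemma 2.6 and Claim 1 of
\cite{GLP}; each takes a few lines, and we prove them in full. Measuring the
effect of a term $g$ on a set $A$ of products by $|Ag\setminus A|$ goes back to
Erd\H os and Heilbronn \cite{EH} and is also the method of \cite{Olson}.

\section{Preliminaries}

Throughout, $G$, $n$ and $p$ are as in Theorem \ref{main}, and \emph{coset} means
left coset. A nontrivial subgroup of $G$ has at least $p$ elements, and a proper
subgroup has at most $n/p$.

Our notation for sequences follows \cite{GLP}. We write
$T=g_1\bdot\ldots\bdot g_\ell$ for a sequence of length $|T|=\ell$. The symbol
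$U\mid T$ means that $U$ is a subsequence of $T$, and $T\bdot U^{[-1]}$ is what
remains of $T$ after $U$ is deleted. For a subgroup $H$, the terms of $T$ lying
in $H$ form the subsequence $T_H$. We put
\begin{itemize}
\item $\Pi(T)=$ the set of products, in all orders, of the nonempty subsequences
of $T$;
\item $P(T)=\Pi(T)\cup\{1\}$;
\item $m(T)=\min\{|T|-|T_H| : H \text{ is a proper subgroup of } G\}$.
\end{itemize}
If $m(T)\ge1$, then the terms of $T$ generate $G$. Deleting a term lowers $m(T)$
by at most one. If $g$ is a term of $T$ and $A=P(T\bdot g^{[-1]})$, then
\begin{equation}\label{eq:grow}
A\cup gA\cup Ag\subseteq P(T).
\end{equation}

\begin{lem}\label{length}
If $T$ is one-product free, then $|P(T)|\ge |T|+1$. In particular,
$|T_H|\le \frac np-1$ for every proper subgroup $H$.
\end{lem}

\begin{proof}
If $T=g_1\bdot\ldots\bdot g_\ell$, then the products
$1,\ g_1,\ g_1g_2,\ \ldots,\ g_1\cdots g_\ell$ are distinct. The second assertion
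follows because $P(T_H)\subseteq H$.
\end{proof}

\begin{lem}\label{cosets}
Let $H$ be a subgroup and let $D$ be a sequence of $p-1$ elements of
$G\setminus H$. Then $P(D)$ meets at least $p$ cosets of $H$.
\end{lem}

\begin{proof}
Write $D=h_1\bdot\ldots\bdot h_{p-1}$, and define sets of cosets by $X_0=\{H\}$
and $X_i=X_{i-1}\cup h_iX_{i-1}$. Every coset in $X_{p-1}$ meets $P(D)$. If
$X_i\ne X_{i-1}$ for all $i$, then $|X_{p-1}|\ge p$. If $X_i=X_{i-1}$ for some
$i$, then $X_i$ contains the orbit of $H$ under $\langle h_i\rangle$. The size of
this orbit divides $n$ and is not $1$, so it is at least $p$.
\end{proof}

\begin{lem}\label{base}
If $T$ is one-product free and $m(T)=p-1$, then $|P(T)|\ge p(|T|-p+2)$.
\end{lem}

\begin{proof}
Choose a subgroup $H$ such that $T=D\bdot T_H$ with $|D|=p-1$. For each
$x\in P(D)$, the set $xP(T_H)$ lies in $P(T)\cap xH$, and by Lemma \ref{length}
it has at least $|T|-p+2$ elements. By Lemma \ref{cosets}, at least $p$ different
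cosets $xH$ occur.
\end{proof}

\begin{lem}\label{delete}
Let $N$ be a subgroup and let $T$ be a sequence with $m(T)\ge p-1$ and
$P(T)N\ne G$. Then there is $U\mid T$ with $m(U)=p-1$ such that at least
$|T|-|U|$ cosets of $N$ meet $P(T)$ but not $P(U)$.
\end{lem}

\begin{proof}
We use induction on $|T|$. If $m(T)=p-1$, take $U=T$. Let $m(T)\ge p$. The terms
of $T$ generate $G$, and $P(T)N$ is a nonempty proper subset of $G$, so some term
$h$ satisfies $hP(T)N\not\subseteq P(T)N$. Put $T'=T\bdot h^{[-1]}$. By
\eqref{eq:grow} we have $hP(T')N\subseteq P(T)N$, and therefore
$P(T')N\subsetneq P(T)N$. Thus some coset meets $P(T)$ but not $P(T')$. As
$m(T')\ge p-1$, we finish by applying the inductive hypothesis to $T'$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that $S=g_1\bdot\ldots\bdot g_\ell$ is a one-product free sequence of
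length $\ell=\frac np+3p-4$. Number its terms so that
$\ord(g_1)\ge\cdots\ge\ord(g_\ell)$ and terms generating the same subgroup are
consecutive. Let
$$
R=g_1\bdot\ldots\bdot g_{p-1}\qquad\text{and}\qquad W=g_p\bdot\ldots\bdot g_\ell .
$$

\noindent{\bf Claim.} \emph{If $T\mid W$ and $m(T)\ge p-1$, then
$|P(T)|\ge p(|T|-2p+3)$.}
\medskip

The theorem follows at once from the Claim. Indeed, $|W|=\frac np+2p-3$, so
Lemma \ref{length} gives $m(W)\ge 2p-2\ge p-1$. Hence $|P(W)|\ge n$. Then
$g_1^{-1}\in P(W)$, which is impossible since $S$ is one-product free.

We prove the Claim by induction on $|T|$. If $m(T)=p-1$, it follows from
Lemma \ref{base}, so let $m(T)\ge p$. Since $G$ is noncyclic, $T$ has a term
$g=g_j$, with $j\ge p$, outside $\langle g_{p-1}\rangle$. Put
$$
N=\langle g\rangle,\qquad T'=T\bdot g^{[-1]},\qquad A=P(T').
$$
Then $|N|\ge p$ and $m(T')\ge p-1$. Moreover, no term of $R$ lies in $N$. For if
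$g_i\in N$ with $i\le p-1$, then $\langle g_i\rangle=N$ because
$\ord(g_i)\ge\ord(g_j)$. Since $i\le p-1<j$, our numbering then gives
$\langle g_{p-1}\rangle=N$, contrary to the choice of $g$.

\medskip
\noindent{\bf Case 1.} $|Ag\setminus A|\ge p$. Then $|P(T)|\ge |P(T')|+p$ by
\eqref{eq:grow}, and the inductive hypothesis for $T'$ gives the required bound.

\medskip
\noindent{\bf Case 2.} $|Ag\setminus A|\le p-1$. Call a coset of $N$ \emph{split}
if it meets both $A$ and $G\setminus A$. Right multiplication by $g$ permutes each
coset in a single cycle, so every split coset contains an element of
$Ag\setminus A$. Hence there are at most $p-1$ split cosets.

Since $S$ is one-product free, $A$ contains neither $g^{-1}$ nor any element of
$\Pi(R)^{-1}=\Pi(g_1^{-1}\bdot\ldots\bdot g_{p-1}^{-1})$. As $1\in A$, the coset
$N$ is split, and so
\begin{equation}\label{eq:split}
\text{at most $p-2$ cosets other than $N$ are split.}
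\end{equation}
By Lemma \ref{cosets}, the set $\Pi(R)^{-1}$ meets at least $p-1$ cosets other
than $N$. None of them is contained in $A$, so by \eqref{eq:split} one of them is
disjoint from $A$. Thus $AN\ne G$.

Lemma \ref{delete}, applied to $T'$, now gives $U\mid T'$ with $m(U)=p-1$ and at
least $|T|-1-|U|$ cosets that meet $A$ but not $P(U)$. These cosets differ from
$N$, since $1\in P(U)$. By \eqref{eq:split}, all but at most $p-2$ of them are
contained in $A\setminus P(U)$, and each has at least $p$ elements. Using
Lemma \ref{base} for $U$, we obtain
\begin{align*}
|P(T)|&\ge |P(U)|+|A\setminus P(U)|\\
&\ge p(|U|-p+2)+p(|T|-|U|-p+1)=p(|T|-2p+3).
\end{align*}
This proves the Claim, and with it the theorem.
\end{proof}

\end{document}
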